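\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1}}

\title{A Short Analysis of Distributed Stream Monitoring\\ over a Time-based Sliding Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chan, Lam, Lee and Ting showed that a one-way threshold algorithm, called AC,
tracks the counts of all items in $k$ distributed streams over a time-based
sliding window, with error $\eps$ times the total count, using
$O(\frac{k}{\eps}\log\frac{N}{k})$ words per window. Here $N$ is the number of
arrivals and expiries in that window. We give a short proof of this theorem,
for the same algorithm with the same constants. The proof groups the messages
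by the size of the local count at the moment they are sent, and observes that
two windows contain all the data relevant to one group. It does not need to
treat arrivals and expiries separately. It also gives the sharper bound
$O(\frac{k}{\eps}\log(2+\frac{\eps N}{k}))$, which Cormode and Yi obtained
with a different algorithm.
\end{abstract}

\section{Introduction}

A small puzzle contains the main idea of this paper. Every car that enters a
certain car park stays for exactly one hour. The attendant looks out twice,
less than an hour apart, and each time sees fewer than 100 cars. How many times
can a car have passed the gate in between? If cars could leave when they liked,
there would be no limit. But no car has had time both to come and to go, so
each car that passed the gate did so once and was seen on one of the two
occasions. The answer is fewer than 200. We show that this observation is
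enough to bound the cost of monitoring data streams over a sliding window.

\head{Motivation.}
A natural way for a remote site to keep a root informed is to send a new value
whenever the old one has become too inaccurate. If data never expire, such a
rule is easy to analyze: the total count doubles only logarithmically many
times, and few messages are sent between two doublings. In a sliding window the
count moves in both directions, and the permitted error moves with it. Earlier
work met this difficulty with either a long case analysis or a redesigned
algorithm. Our aim is to show that the doubling argument survives almost
unchanged.

\head{Data stream model and $\eps$-approximate queries.}
Each of $k$ sites observes a stream of \emph{elements}, each of which is a copy
of an \emph{item} from an ordered set $U$. Time is discrete, the streams are
initially empty, and any number of elements may arrive in one step. An element
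arriving at time $s$ is \emph{live} during $[s,s+W-1]$ and \emph{expires} at
time $s+W$. A \emph{window} is an interval of $W$ time steps. Suppose that $c$
elements are currently live over all the streams, and that $c_j$ of them are
copies of item $j$. For a fixed $0<\eps<1$, the root must be ready at all times
for the following queries.
\begin{itemize}
\item \emph{Approximate counting.} Given $j$, estimate $c_j$ to within $\eps c$.
\item \emph{Frequent items.} Given $0<\phi<1$, list every $j$ with
$c_j\ge\phi c$ and no $j$ with $c_j<(\phi-\eps)c$.
\item \emph{Quantiles.} Given $0<\phi<1$, name an item whose rank among the
live elements is within $\eps c$ of $\phi c$.
\end{itemize}
The cost is the number of words sent during a window, where a word holds an
item or an estimate of a count. It is measured against the number $N$ of
elements that arrive or expire during that window.

\head{Previous works.}
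For streams without expiry, Yi and Zhang~\cite{YZ} gave optimal bounds for
tracking frequent items. Chan, Lam, Lee and Ting~\cite{CLLT} obtained the first
worst-case bounds for sliding windows. Their main theorem says that under their
algorithm AC, a site with $n$ arrivals and expiries in a window sends
$O(\frac1\eps\log n)$ words, even if it knows its own counts only
approximately. The proof distinguishes six kinds of events (follow-ups,
follow-downs and poor-ups, each absolute or relative). It counts them using
three families of ``characteristic sets'' and two partitions of the window.

The simplest later approach that we know is that of Cormode and Yi~\cite{CY}.
They cut time into fixed blocks of length $W$, so that the live elements form a
growing part in the current block and a shrinking part in the previous one.
A ``forward'' protocol tracks the first part and a ``backward'' protocol tracks
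the second, each with its own local bookkeeping and its own analysis. This
gives the optimal $O(\frac k\eps\log\frac{\eps N}{k})$ words for frequent
items. It replaces AC rather than analyzing it.

\head{Our results.}
We prove the theorem of Chan et al.\ for AC itself, with any local estimates of
the accuracy they assume, and with $\log n$ improved to $\log(2+\eps n)$
(Theorem~\ref{thm:main}). Thus AC already meets the lower bound of
$\Omega(\frac k\eps\log\frac{\eps N}{k})$ words stated in~\cite{CLLT}.
Table~\ref{tab} compares the three approaches. The lower bounds and the bound
in bits for basic counting, which the conference version of~\cite{CLLT} states
without proof, are not treated here.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||l|l|l|}
\hline
 & Algorithm & Words per window & Analysis\\
\hline\hline
Chan et al.~\cite{CLLT} & AC & $O(\frac k\eps\log\frac Nk)$ & six kinds of events\\
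\hline
Cormode and Yi~\cite{CY} & forward and backward & $O(\frac k\eps\log\frac{\eps N}k)$ & one for each protocol\\
\hline
This paper & AC & $O(\frac k\eps\log\frac{\eps N}k)$ & one counting lemma\\
\hline
\end{tabular}
\caption{Tracking frequent items over a sliding window, for $\eps N\ge 2k$.}
\label{tab}
\end{table}

The idea is to consider together all the messages that a site sends, within one
window, while its count lies between $m$ and $2m$. These times need not form an
interval. However, the first and the last of them serve as the attendant's two
observations, so fewer than $4m$ elements are involved in between. So few
elements can cause only $O(1/\eps)$ of these messages, and it remains to sum
over $m=1,2,4,\dots$

Several ingredients come from earlier work. Rounds in which the count doubles
are standard when nothing expires (see, e.g.,~\cite{YZ}). Felber and
Ostrovsky~\cite{FO} bound the communication for general non-monotone streams by
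the amount of change relative to the current count. The covering by two windows
is a relative of the two blocks in~\cite{CY}, although here the windows depend
on $m$ and appear only in the analysis. Fact~\ref{fact}(i) and the charging of
Off events to earlier reports are from~\cite{CLLT}, and the alternative in the
proof of Lemma~\ref{lem:scale} is what remains of their distinction between
absolute and relative events.

Section~\ref{sec:ac} gives the whole proof and relies on no outside result.
Section~\ref{sec:ext} applies it to frequent items, quantiles and out-of-order
streams.

\section{Approximate Counting of all items}\label{sec:ac}

The sites act independently, so we fix one of them. Let $c(v)$ be its number of
live elements at time $v$, and let $c_j(v)$ be the number of these that are
copies of $j$.

\subsection{The algorithm}

Put $\lambda=\eps/11$. As in~\cite{CLLT}, the site has local estimates that
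satisfy
\begin{equation}\label{eq:local}
|\hat c(v)-c(v)|\le\tfrac{\lambda}{6}\,c(v)
\qquad\text{and}\qquad
|\hat c_j(v)-c_j(v)|\le\lambda\,c(v).
\end{equation}
We assume nothing else about them. To \emph{report} a value for $j$ is to send
$j$ and that value to the root. Let $r_j(v)$ be the last value reported for $j$
by the end of step $v$, or $0$ if there is none. Each item is either \emph{on}
or \emph{off}, and initially all are off.

\begin{center}
\begin{minipage}{.92\textwidth}
\hrulefill

{\bf Algorithm AC}~\cite{CLLT}. At each time $v$ and for each item $j$, apply
the first of these rules whose condition holds, if any.
\begin{itemize}
\item \emph{Up:} If $\hat c_j(v)>r_j(v-1)+9\lambda\hat c(v)$, report
$\hat c_j(v)$ and turn $j$ on.
\item \emph{Off:} If $j$ is on and $\hat c_j(v)<3\lambda\hat c(v)$, report $0$
and turn $j$ off.
\item \emph{Down:} If $j$ is on and $\hat c_j(v)<r_j(v-1)-9\lambda\hat c(v)$,
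report $\hat c_j(v)$.
\end{itemize}
\vspace{-1.5ex}
\hrulefill
\end{minipage}
\end{center}

Up reports more than the previous value and Down reports at least
$3\lambda\hat c(v)$. Hence every report is \emph{positive} or \emph{zero}, and
every Up is positive. A positive report is an Up or a Down, and it leaves the
item on. By~\eqref{eq:local}, it can occur only when $c(v)\ge1$.

\begin{fact}\label{fact}
The following hold for every item $j$ at the end of every step $v$.

{\bf (i)} If $j$ is on, then $c_j(v)\ge\lambda c(v)$. At most $1/\lambda$ items
are on.

{\bf (ii)} If $j$ has a positive report at $v$, then
$|c_j(v)-r_j(v-1)|\ge7\lambda c(v)$.

{\bf (iii)} If $j$ has any report at $v$, then
$|c_j(v)-r_j(v)|\le5\lambda c(v)$.

{\bf (iv)} If $j$ has no report at $v$, then
$|c_j(v)-r_j(v)|\le11\lambda c(v)$.
\end{fact}

\begin{proof}
We omit the argument $v$. By~\eqref{eq:local}, the threshold $3\lambda\hat c$
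lies in $[2\lambda c,4\lambda c]$, the threshold $9\lambda\hat c$ lies in
$[8\lambda c,10\lambda c]$, and passing from $\hat c_j$ to $c_j$ costs at most
$\lambda c$.

For (i), an item that is on has $\hat c_j\ge3\lambda\hat c\ge2\lambda c$, so
$c_j\ge\lambda c$. If $c>0$, there is room for only $1/\lambda$ such items. If
$c=0$, no item is turned on, so the bound carries over from the previous step.
For (ii), both Up and Down require $|\hat c_j-r_j(v-1)|>8\lambda c$.
For (iii), either $r_j=\hat c_j$, or $r_j=0$ and $\hat c_j<4\lambda c$.
For (iv), either $j$ is on and $|\hat c_j-r_j|\le10\lambda c$, or $j$ is off,
$r_j=0$ and $\hat c_j\le10\lambda c$.
\end{proof}

\head{Root's perspective.}
The root answers a query for $j$ by adding up the values $r_j(v)$ of the $k$
sites. By (iii) and (iv), each site contributes an error of at most
$11\lambda=\eps$ times its own count. The answer is therefore within $\eps$
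times the total count.

\subsection{Communication complexity}

We first record the solution of the puzzle.

\begin{lemma}\label{lem:cover}
Let $a\le b<a+W$. Every element that is live at some time in $[a,b]$ is live at
$a$ or at $b$, and at most one of its arrival and its expiry falls in $(a,b]$.
\end{lemma}

\begin{proof}
Arrival and expiry are $W$ steps apart, so they cannot both fall in $(a,b]$.
Both would do so if the element were live in between but not at $a$ or $b$.
\end{proof}

Now fix a window $[t-W+1,t]$. For an integer $m\ge1$, an \emph{$m$-report} is a
positive report made at a time $v$ of this window with $m\le c(v)<2m$.

\begin{lemma}\label{lem:scale}
The number of $m$-reports is at most $88\min\{m,1/\lambda\}$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the first and last times at which an $m$-report is made. Let
$S$ be the set of elements live at $a$ or at $b$, so that $|S|<4m$, and let
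$S_j$ be the set of copies of $j$ in $S$. By Lemma~\ref{lem:cover}, on $[a,b]$
the count $c_j$ never exceeds $|S_j|$ and has total variation at most $|S_j|$.
Likewise, $c$ has total variation at most $|S|$. Put
$q=\lceil\lambda m\rceil$.

Consider an item $j$ that has an $m$-report. By Fact~\ref{fact}(i),
$|S_j|\ge q$. Take any $m$-report of $j$ other than its first, say at time $v$.
Let $p\in[a,v)$ be the time of the preceding report of $j$, of whatever kind.
Since $r_j(v-1)=r_j(p)$, parts (ii) and (iii) of Fact~\ref{fact} give
\[
|c_j(v)-c_j(p)|\;\ge\;7\lambda c(v)-5\lambda c(p)
\;\ge\;2\lambda m-5\lambda\,|c(v)-c(p)| .
\]
So from $p$ to $v$, either $c$ changes by at least $m/5$, or the integer $c_j$
changes by at least $\lambda m$ and hence by at least $q$. The intervals
$(p,v]$ belonging to $j$ are disjoint. The first case therefore occurs at most
$|S|/(m/5)<20$ times, and the second at most $|S_j|/q$ times. Thus $j$ has at
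most
\[
1+20+|S_j|/q\;\le\;22\,|S_j|/q
\]
$m$-reports. The sum over these items $j$ is at most $22|S|/q<88m/q$, and
$q\ge\max\{1,\lambda m\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm AC with $\lambda=\eps/11$ solves approximate counting. During any
window in which $n$ of its elements arrive or expire, a site sends
$O(\frac1\eps\log(2+\eps n))$ words, which is $O(\frac1\eps\log n)$ for
$n\ge2$. The $k$ sites together send $O(\frac k\eps\log(2+\frac{\eps N}k))$
words.
\end{theorem}

\begin{proof}
Correctness was shown above. An element that is live during $[t-W+1,t]$ either
arrives in this window, or arrived earlier and expires in it. So $c(v)\le n$
throughout, and every positive report is an $m$-report for some power of two
$m\le n$. By Lemma~\ref{lem:scale}, the number of positive reports is
\[
P\;\le\;88\sum_{i\ge0:\;2^i\le n}\min\{2^i,1/\lambda\}
\;\le\;\frac{88}{\lambda}\bigl(3+\log_2(1+\lambda n)\bigr).
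\]

No item has three zero reports in a row. Indeed, after the first we have
$r_j=0$, which rules out Down; so the second is an Off, and only an Up can
follow it. Moreover, if the first report of an item in the window is zero, then
the item is one of the at most $1/\lambda$ that were on when the window began.
Hence there are at most $3P+2/\lambda$ reports in all, each of two words.

The bound for $k$ sites follows from the concavity of the logarithm.
\end{proof}

\head{Memory usage of each remote site.}
Since the algorithm is unchanged, so is its memory usage. A site stores the
values $r_j$ of at most $1/\lambda$ items, together with whatever structures
provide~\eqref{eq:local}. Chan et al.\ use those of~\cite{DGIM,LT}.

\section{Extensions}\label{sec:ext}

The three extensions considered in~\cite{CLLT} follow from the same argument.

\head{Frequent items.}
Each site runs AC twice with error $\eps/4$: once on its stream, and once with
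all items regarded as the same. The root then has estimates $R_j$ and $R$ of
the global counts $c_j$ and $c$, each within $\eps c/4$. As in~\cite{CLLT}, it
returns the items with $R_j\ge\theta R$, where $\theta=\phi-\eps/2$. Since
$|\theta|\le1$, the numbers $R_j-\theta R$ and $c_j-\theta c$ differ by at most
$\eps c/2$. So $j$ is returned if $c_j\ge\phi c$, and is not returned if
$c_j<(\phi-\eps)c$. The bounds of Theorem~\ref{thm:main} apply.

\head{Quantiles.}
Put $\lambda=\eps/22$. Let $C_v(x)$ be the number of live elements of a site
that are at most $x$ at time $v$, and let $\|\cdot\|$ be the maximum norm. As
in~\cite{CLLT}, we suppose that the site knows its local quantiles and its
count approximately. We take this to mean that it has $\hat c(v)$ as
in~\eqref{eq:local}, and a list of $O(1/\lambda)$ items with non-negative
weights whose cumulative weight $\hat C_v$ satisfies
$\|\hat C_v-C_v\|\le\lambda c(v)$. The site sends the list whenever $\hat C_v$
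is at distance more than $9\lambda\hat c(v)$ from the function last sent
(initially zero).

The root's copy is then always within $11\lambda c(v)$ of $C_v$. The root adds
its $k$ copies to get a function $F$, and returns the least $x$ with
$F(x)\ge\phi\max F$. In terms of the global count $c>0$, both $F$ and $\max F$
have error at most $11\lambda c=\eps c/2$. So at least $(\phi-\eps)c$ live
elements are at most $x$, and at most $(\phi+\eps)c$ are smaller than $x$, as
required.

For the cost, consider the lists sent in a window at times with
$m\le c(v)<2m$, and define $a$, $b$, $S$ and $q$ as in Lemma~\ref{lem:scale}.
Suppose that one of them, other than the first, is sent at time $v$, and that
the preceding transmission was at time $p\ge a$. Then $c(p)\le|S|<4m$, so
\[
\|C_v-C_p\|\;\ge\;7\lambda c(v)-\lambda c(p)\;\ge\;3\lambda m .
\]
At least $q$ elements therefore arrive or expire in $(p,v]$. By
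Lemma~\ref{lem:cover}, there are at most $1+4m/q\le5\min\{m,1/\lambda\}$ such
lists. A list sent when $c(v)=0$ represents the zero function, and two such
lists are never sent in a row. Summing over the powers of two and over the
sites gives $O(\frac{k}{\eps^2}\log(2+\frac{\eps N}{k}))$ words per window.
This implies the bound in~\cite{CLLT}. The protocol of~\cite{CY} has a better
dependence on $\eps$.

\head{Out-of-order streams.}
Suppose that an element with time-stamp $s$ may arrive at any time in
$[s,s+\tau]$, where $\tau<W$. It is live from its arrival until it expires at
time $s+W$, and the local estimates are assumed to have the same accuracy as
before. Arrival and expiry are now at least $W-\tau$ steps apart, so
Lemma~\ref{lem:cover} holds whenever $b<a+W-\tau$. Consequently
Lemma~\ref{lem:scale}, and its analogue for quantiles, hold on every interval
of at most $W-\tau$ steps. The inequality $c(v)\le n$ remains true for the same
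reason as before. Cutting the window into $\lceil W/(W-\tau)\rceil$ such
intervals shows that each of the above bounds grows by a factor of
$O(\frac{W}{W-\tau})$.

\end{document}
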